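\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\IK}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemm}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{crit}[Theorem]{Criterion}
\newtheorem{assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{conv}[Theorem]{Convention}

\begin{document}

\title[The bound of 24 rational curves]{A short proof of the bound of 24 rational curves on K3 surfaces}
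\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rams and Sch\"utt proved that, outside characteristics $2$ and $3$, a K3 surface of degree greater than $84d^2$ carries no more than $24$ rational curves of degree at most $d$, and that this is sharp for $d\geq 3$. We give a short proof which needs neither intrinsic polarizations nor the classification of extremal elliptic surfaces, and which lowers $84d^2$ to $75d^2$. For sharpness, one explicit surface serves for every $d\geq 3$ and every even degree greater than $4d^2$.
\end{abstract}

\maketitle

\section{Introduction}

Rational curves of small degree are scarce on a K3 surface of large degree. To make this precise, let $X$ be a K3 surface with a very ample divisor $H$, and call $H^2=2h$ the degree of $X$. Write $r_d$ for the number of rational curves $C\subset X$ with $\deg(C):=C.H=d$, and put
\[
S_d:=r_1+\dots+r_d.
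\]
Over $\CC$, Miyaoka \cite{Miyaoka} proved the inequality
\[
\sum_{i=1}^d \frac id\, r_i\leq \frac{24h}{h-2d^2}\qquad (h>2d^2),
\]
which gives $r_d\leq 24$ for $h>50d^2$. Degtyarev \cite{degt} obtained sharp bounds for $r_1$, also over $\CC$, by lattice theory. Building on his method, Rams and Sch\"utt \cite{RS} bounded $S_d$ itself, in positive characteristic as well. The purpose of this note is a simpler proof of their main theorem, in the following form.

\begin{Theorem}\label{thm}
Let $d\in\NN$, and let $p\geq 0$ be the characteristic of the base field.
\begin{enumerate}
\item[(i)] If $p\neq 2,3$ and $h>37.5\,d^2$, then every K3 surface of degree $2h$ satisfies $S_d\leq 24$.
\item[(ii)] If $h>1482\,d^2$ and $S_d>21$, then there is a genus one fibration whose fibres contain all rational curves of degree at most $d$.
\item[(iii)] If $p\neq 2$, there is a K3 surface which, for every $d\geq 3$ and every $h>2d^2$, has a very ample divisor of square $2h$ with $r_d=24$.
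\end{enumerate}
\end{Theorem}

This contains \cite[Thm.~1.1]{RS}, where the three ranges are $h>42d^2$, $h\gg 0$ and $h\geq d(2d+1)-1$.

The same argument covers the companion results for $p=2,3$. Let $S_d'$ be defined like $S_d$, but without counting cuspidal curves of arithmetic genus one.

\begin{Theorem}\label{thm2}
Let $X$ be a K3 surface of degree $2h$ in characteristic $p\in\{2,3\}$, where $h>37.5\,d^2$.
\begin{enumerate}
\item[(i)] If $X$ is not unirational, or if $p=3$ and $X$ has Artin invariant $\sigma>6$, then $S_d\leq 24$.
\item[(ii)] One always has $S_d'\leq 40$ for $p=2$ and $S_d'\leq 30$ for $p=3$.
\end{enumerate}
\end{Theorem}

These are \cite[Thms.~1.2, 1.3]{RS}, where the thresholds for $h$ lie between $42d^2$ and $46.25d^2$.

The main difficulty is the explicit range in Theorem \ref{thm} (i). In \cite[\S\S 6--8]{RS} it is obtained from Degtyarev's intrinsic polarizations, Ito's classification of extremal elliptic K3 surfaces, a descent through all Kodaira types, and separate analyses of the types $\IK_1^*$, $\IK_2^*$ and $\IV^*$. The sequel \cite{RS-quasi} treats quasi-polarized surfaces for $h\gg 0$ and refers back to these arguments for an explicit range. We know of no other proof.

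From \cite{RS} we keep the graph of curves, the weight of a fibre, and the counts by rank and by Euler number. Lemma \ref{lem:hodge} is the Hodge index inequality which is applied to one curve at a time in \cite[\S 7]{RS} and \cite[\S 2]{DR}. The simplification comes from two new steps. We apply this inequality to a divisor built from several multisections and fibres, which excludes all fibres of weight at most $10$ together (Lemma \ref{lem:weight}). A linear relation among the curves then produces a fibre of type $\IV^*$ directly (Lemma \ref{lem:E6}). For the one fibration that remains, a comparison with Artin's discriminant formula, a standard device (cf.\ \cite{Shimada}), replaces the classification.

Part (iii) is proved in \cite[\S 10]{RS} by deformation theory. We use instead the base change of a cubic pencil along a bisection, a well-known source of extra sections (cf.\ \cite{HS}, \cite{Salgado}). The idea of realizing many degrees on a fixed surface by means of its sections and the four square theorem is due to Rams and Sch\"utt, who apply it in \cite{RS-conics} to fibrations with twelve fibres of type $\IK_2$.

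\begin{conv}
As in \cite{RS}, the base field is algebraically closed; the upper bounds over other fields follow by base extension. Curves are irreducible, rational curves may be singular, and root lattices are negative-definite.
\end{conv}

\section{Set-up}\label{s:setup}

We list the standard facts that enter the proof of Theorem \ref{thm}; see \cite{Huybrechts}, \cite{RuS2} and \cite{SS}.

Let $X$ be a K3 surface. The lattice $\Pic(X)$ is even, of signature $(1,\rho-1)$ with $\rho\leq 22$. If $\rho=22$, then $p>0$, and by \cite{Artin}
\begin{equation}\label{eq:Artin}
\det\Pic(X)=-p^{2\sigma}\quad\text{for some integer }\sigma\geq 1,
\end{equation}
called the Artin invariant. A curve $C\subset X$ has $C^2\geq -2$, with equality exactly when it is smooth rational.

A \emph{divisor of Kodaira type} is either a rational curve of square $0$, or the minimal positive isotropic combination of a set of $(-2)$-curves whose dual graph is an extended Dynkin diagram. Its \emph{weight} $\wt$ is the sum of its coefficients. Every such divisor is a fibre of a genus one fibration $X\to\PP^1$, and every singular fibre of a genus one fibration on $X$ is of Kodaira type. The possibilities are as follows.
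\[
\begin{array}{l|cccccccc}
\text{type} & \IK_n & \II & \III & \IV & \IK_n^* & \IV^* & \III^* & \II^*\\
\hline
\text{components} & n & 1 & 2 & 3 & n+5 & 7 & 8 & 9\\
\text{Euler number } e & n & 2 & 3 & 4 & n+6 & 8 & 9 & 10\\
\text{weight} & n & 1 & 2 & 3 & 2n+6 & 12 & 18 & 30
\end{array}
\]

Given a fibration, we call a curve \emph{vertical} if it lies in a fibre and \emph{horizontal} otherwise. By Zariski's lemma, a set of vertical curves has negative-definite Gram matrix unless it contains all components of some fibre.

The fibration is \emph{elliptic} if its general fibre is smooth, and \emph{quasi-elliptic} otherwise; the latter requires $p\in\{2,3\}$. The singular fibres of an elliptic fibration on $X$ satisfy
\begin{equation}\label{eq:Euler}
\sum_F e(F)\leq 24.
\end{equation}
In particular, an elliptic fibration has at most $24$ vertical rational curves.

Finally, we need a special case of Saint-Donat's results \cite{S-D}.

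\begin{crit}\label{crit}
Let $p\neq 2$. If a divisor $H$ on $X$ satisfies $H^2>8$ and $H.C\geq 3$ for every curve $C$, then it is very ample.
\end{crit}

\section{Preparations}

\begin{lemm}\label{lem:hodge}
Let $F$ be a fibre of a genus one fibration on $X$, and let $H$ be any divisor with $H^2=2h$ and $f:=H.F>0$. For every divisor $Z$ with $Z.F>0$ one has
\begin{equation}\label{eq:hodge}
h\leq t\,(H.Z)-\tfrac12\,t^2Z^2,\qquad\text{where } t=\frac{f}{Z.F}.
\end{equation}
In particular, if some horizontal curve $C$ has $H.C\leq d$, then
\begin{equation}\label{eq:one}
h\leq f(d+f).
\end{equation}
\end{lemm}

\begin{proof}
The class $H-tZ$ is orthogonal to the non-zero isotropic class $F$. Hence $(H-tZ)^2\leq 0$ by the Hodge index theorem, which is \eqref{eq:hodge}. For $Z=C$ we have $0<t\leq f$ and $Z^2\geq -2$, which gives \eqref{eq:one}.
\end{proof}

Until the end of Section \ref{s:exc}, let $(X,H)$ be a K3 surface of degree $2h$, and let $\Gamma$ denote a \emph{finite} set of rational curves on $X$ of degree at most $d$. We regard $\Gamma$ as a graph in which distinct curves $C,C'$ are joined by $C.C'$ edges. We say that $\Gamma$ \emph{supports} a divisor if it contains all of its components.

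\begin{lemm}\label{lem:exist}
Let $h>2d^2$.
\begin{enumerate}
\item[(a)] If $\Gamma$ supports no divisor of Kodaira type of weight $1$ or $2$, then it is a simple graph of $(-2)$-curves.
\item[(b)] If $\#\Gamma\geq 22$, then $\Gamma$ supports a divisor of Kodaira type.
\end{enumerate}
\end{lemm}

\begin{proof}
For $C,C'\in\Gamma$, possibly equal, the Hodge index theorem gives $(C+C')^2\leq 4d^2/(2h)<1$. So $C^2\in\{0,-2\}$, and $C.C'\leq 2$. A curve of square $0$ is of Kodaira type with weight $1$, and two $(-2)$-curves with $C.C'=2$ give weight $2$. This proves (a).

A simple graph with no induced extended Dynkin diagram is a disjoint union of Dynkin diagrams. So if (b) failed, $\Gamma$ would span a negative-definite sublattice of $\Pic(X)$ of rank at least $22$, which is impossible.
\end{proof}

Let $D$ be a divisor of Kodaira type supported on $\Gamma$, and consider the fibration with fibre $D$. Call a fibre \emph{complete} if it is supported on $\Gamma$, and put
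\[
s=s(D):=\#\{\text{horizontal curves in }\Gamma\},\qquad
c=c(D):=\#\{\text{complete fibres}\}.
\]
From the vertical curves in $\Gamma$, discard one component of multiplicity one in each complete fibre. By Zariski's lemma, the remaining vertical curves form a basis of a negative-definite lattice $R\subset\Pic(X)$. Since $R$ embeds into $D^\perp/\ZZ D$, we obtain
\begin{equation}\label{eq:rank}
\#\Gamma-s-c=\rank R\leq\rho-2\leq 20.
\end{equation}

\subsection*{Proof of Theorem \ref{thm} (ii)}
By Lemma \ref{lem:exist} (b), there is a divisor $D$ of Kodaira type whose components have degree at most $d$. By \eqref{eq:rank}, applied to the set of these components, there are at most $21$ of them. The table gives $\wt(D)\leq 38$, so $H.D\leq 38d$. By \eqref{eq:one}, a horizontal curve of degree at most $d$ would force $h\leq 38\cdot 39\,d^2=1482\,d^2$. \qed

\section{Hyperbolic case}\label{s:hyp}

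In this section the characteristic is arbitrary, and we work under the following hypothesis.

\begin{assumption}\label{ass}
We have $h>37.5\,d^2$ and $\#\Gamma\geq 25$, and $\Gamma$ is hyperbolic, i.e.\ it supports a divisor of positive square.
\end{assumption}

A vertical divisor never has positive square. Together with \eqref{eq:rank}, this shows that every divisor of Kodaira type supported on $\Gamma$ satisfies
\begin{equation}\label{eq:five}
s\geq 1\qquad\text{and}\qquad s+c\geq 5.
\end{equation}

\begin{lemm}\label{lem:weight}
Every divisor $D$ of Kodaira type supported on $\Gamma$ has weight at least $11$.
\end{lemm}

\begin{proof}
Put $b=\min(c,4)$ and $a=5-b$, so that $1\leq a\leq s$ by \eqref{eq:five}. Choose $a$ horizontal curves in $\Gamma$ and $b$ complete fibres. For each chosen curve and each chosen fibre, select a component of the fibre which meets the curve. Let $A$ be the sum of the $a$ horizontal curves, and let $T$ be the sum of the selected components, each taken only once.

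The reduced divisor $T$ has at most $ab$ components, and every component of $A$ meets at least $b$ of them. Thus
\[
A^2\geq -2a,\qquad A.T\geq ab,\qquad T^2\geq -2ab.
\]
For $Z=2A+T$ it follows that
\[
Z.D\geq 2a,\qquad H.Z\leq a(2+b)\,d,\qquad Z^2\geq -2a(4-b).
\]
Suppose that $\wt(D)\leq 10$. Then $H.D\leq 10d$, so \eqref{eq:hodge} holds with $0<t\leq 5d/a$ and yields
\[
\frac{h}{d^2}\leq 5(2+b)+25\,\frac{4-b}{5-b}.
\]
For $b=1,2,3,4$ the right-hand side is $33\frac34$, $36\frac23$, $37\frac12$, $30$. Each value contradicts Assumption \ref{ass}.
\end{proof}

\begin{cor}\label{cor:graph}
The graph $\Gamma$ is a simple graph of $(-2)$-curves with no cycle of length at most $10$. Every vertex has valency at most $3$, and two distinct trivalent vertices have distance at least $3$.
\end{cor}

\begin{proof}
The first claim follows from Lemmas \ref{lem:exist} (a) and \ref{lem:weight}, because a shortest cycle is a divisor of Kodaira type whose weight is its length. Consequently, every subtree of diameter at most $4$ is an induced subgraph. A vertex of valency at least $4$ would therefore give a diagram $\tilde D_4$. Two trivalent vertices at distance $1$ or $2$ would give, with their neighbours, a diagram $\tilde D_5$ or $\tilde D_6$. The corresponding weights $6$, $8$, $10$ are excluded by Lemma \ref{lem:weight}.
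\end{proof}

\begin{lemm}\label{lem:E6}
The graph $\Gamma$ supports a divisor of type $\IV^*$. For this divisor $s\leq 3$ and $c\leq 3$, and if $s=3$, the three horizontal curves in $\Gamma$ are sections.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:exist} (b), $\Gamma$ supports some divisor $D_0$ of Kodaira type. Let $\Gamma_0$ be the connected component of $\Gamma$ which supports $D_0$. It contains all curves of $\Gamma$ that are horizontal for $D_0$. As there is at least one of these, $\Gamma_0$ also supports all complete fibres. By Zariski's lemma, the curves in $\Gamma\setminus\Gamma_0$ are thus linearly independent in $\Pic(X)$.

Let $\Delta$ be the graph obtained from $\Gamma_0$ by deleting its leaves (the vertices of valency one). It is connected. It has at least two vertices, since otherwise $\Gamma_0$ would have at most four vertices, too few to support $D_0$.

Suppose that $\Delta$ is a path or a cycle, and fix two adjacent vertices of $\Delta$. There are at least $23$ other curves in $\Gamma$, so there is a non-trivial relation
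\[
\sum_{C\in\Gamma}x_C\,C=0\quad\text{in }\Pic(X)
\]
whose coefficients vanish at the two fixed vertices. Intersecting it with $C\in\Gamma$ gives
\[
2x_C=\sum_{C'\text{ adjacent to }C}x_{C'}.
\]
If $x$ vanishes at two adjacent vertices of $\Delta$, these equations show that it vanishes at the leaves attached to them, and then at the next vertex of $\Delta$ in either direction. So $x$ vanishes on all of $\Gamma_0$. This contradicts the independence of $\Gamma\setminus\Gamma_0$.

Hence some vertex $v$ has three neighbours none of which is a leaf. By Corollary \ref{cor:graph}, the vertices at distance $1$ or $2$ from $v$ have valency at most $2$, and together with $v$ they form an induced diagram $\tilde E_6$. This is the required divisor of type $\IV^*$.

A horizontal curve in $\Gamma$ can meet this divisor only in the three end components. These have multiplicity one, and each has at most one neighbour outside the diagram. So $s\leq 3$, and if $s=3$, all three curves are sections. Finally, a horizontal curve in $\Gamma$ has a neighbour in every complete fibre, so $c\leq 3$.
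\end{proof}

\section{Proof of Theorem \ref{thm} (i)}

Quasi-elliptic fibrations do not exist for $p\neq 2,3$, so it suffices to prove the following statement.

\begin{prop}\label{prop}
Let $h>37.5\,d^2$ and $S_d\geq 25$, and assume that $X$ has no quasi-elliptic fibration. Then $p\in\{2,3\}$, $\rho=22$ and $\sigma\leq 3$.
\end{prop}

\begin{proof}
Choose $\Gamma$ with $\#\Gamma=25$. It supports a divisor $D_0$ of Kodaira type, and by \eqref{eq:Euler} it contains a curve $C$ which is horizontal for $D_0$. Since $(2D_0+C)^2>0$, Assumption \ref{ass} holds.

Consider the fibration given by the divisor $D$ of type $\IV^*$ from Lemma \ref{lem:E6}. As $s\leq 3$, at least $22$ curves of $\Gamma$ are vertical. By Lemma \ref{lem:weight} and the table, every complete fibre has $e\geq 8$, with equality only for type $\IV^*$. If $c=3$, then by \eqref{eq:Euler} the singular fibres are exactly three of type $\IV^*$, and these have only $21$ components. So $c\leq 2$, and \eqref{eq:rank} forces
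\[
s=3,\qquad c=2,\qquad \rank R=20,\qquad \rho=22.
\]

Write $R=E_6\oplus R'$, where $R'$ has rank $14$ and comes from the singular fibres other than $D$. Their Euler numbers add up to at most $16$. A singular fibre $F$ contributes a summand of rank at most $e(F)-1$; if equality holds, then $F$ has type $\IK_n$ and the summand is $A_{n-1}$. So at most two fibres contribute non-zero summands to $R'$. If two do, then $R'=A_{n-1}\oplus A_{15-n}$ for some $n$. If only one does, it is the second complete fibre, and $R'=A_{14}$ or $D_{14}$. In all cases,
\begin{equation}\label{eq:det}
|\det R|=12\qquad\text{or}\qquad|\det R|=3n(16-n)\quad\text{with }1\leq n\leq 15.
\end{equation}

Since $s=3$, there is a section $O$. From $D^2=0$, $D\perp R$ and $D.O=1$ we see that $D$, $O$ and $R$ span a lattice of rank $22$ and determinant $-\det R$. It has finite index in $\Pic(X)$, so by \eqref{eq:Artin}, $p>0$ and $p^{2\sigma}$ divides $\det R$.

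A prime $p\geq 5$ cannot divide both $n$ and $16-n$, and its square exceeds each of them. So its square divides none of the numbers \eqref{eq:det}. Hence $p\in\{2,3\}$, and $p^{2\sigma}\leq 192$ gives $\sigma\leq 3$.
\end{proof}

\begin{rem}
If $\rho\leq 20$, for instance over $\CC$, the first paragraph of the proof suffices: \eqref{eq:rank} then gives $s+c\geq 7$, contradicting Lemma \ref{lem:E6}.
\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{s:exc}

This section is not needed for Theorem \ref{thm}. It uses two further known facts (see \cite{RuS}, \cite{RuS2}).
\begin{enumerate}
\item A K3 surface with a quasi-elliptic fibration is unirational, and the irreducible fibres are cuspidal. If $p=3$, then moreover $\sigma\leq 6$, and the reducible fibres have type $\IV$, $\IV^*$ or $\II^*$.
\item A K3 surface with $\rho=22$ is unirational if $p=2$, or if $p=3$ and $\sigma\leq 6$.
\end{enumerate}

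Under the hypothesis of (i), fact (1) excludes quasi-elliptic fibrations, and fact (2) excludes the conclusion of Proposition \ref{prop}. Hence $S_d\leq 24$.

For (ii) we may assume that $S_d'>30$. The curves counted by $S_d'$ then support a divisor $D$ of Kodaira type, which has at most $21$ components. Suppose that one of the counted curves is horizontal. Choose a set $\Gamma$ of $27$ counted curves which contains it and supports $D$. Then Assumption \ref{ass} holds, and Lemma \ref{lem:E6} and \eqref{eq:rank} give the contradiction $\#\Gamma\leq 20+3+3$.

So all counted curves are vertical. As there are more than $24$, the fibration is quasi-elliptic, and by (1) they lie in reducible fibres. We conclude as in \cite[\S 5]{RS}. If there are $c$ reducible fibres with $n$ components in total, then $n-c\leq 20$ by Zariski's lemma. Since $n\geq 2c$, we get $n\leq 40$. For $p=3$ we have $n\geq 3c$, so $n\leq 30$. \qed

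\section{A K3 surface with 24 rational curves}

Throughout this section, $p\neq 2$.

\begin{lemm}\label{lem:surface}
There is an elliptic K3 surface $X$ whose singular fibres are $24$ irreducible nodal curves, with pairwise disjoint sections $E_0,\dots,E_8$ and a further section $P$ such that
\[
P.E_0=1,\qquad P.E_i=0\quad(1\leq i\leq 8).
\]
\end{lemm}

\begin{proof}
In the space $\PP^9$ of plane cubics, the reducible cubics form a closed subset of dimension $2+5=7$. The cubics with a singularity other than a node form a closed subset of dimension at most $2+1+4=7$: choose the point, the tangent line, and then the cubic. A general pencil therefore consists of smooth cubics and finitely many irreducible nodal ones, and it has nine distinct base points $q_0,\dots,q_8$, at which all members are smooth.

Blowing up the base points gives an elliptic surface $Y\to\PP^1$ with fibre class $-K_Y$. The exceptional curves $e_0,\dots,e_8$ are disjoint sections. Since $e(Y)=12$, there are twelve nodal fibres.

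On each nodal cubic of the pencil, the projection from $q_0$ has degree two, so it is separable. Hence a general line through $q_0$ meets each of these cubics in two further distinct points, and it avoids $q_1,\dots,q_8$. Let $B\subset Y$ be its strict transform. Then $B\to\PP^1$ is a double cover, and the fibres of $Y$ over its two branch points are smooth.

Put $X=Y\times_{\PP^1}B$. This is the double cover of $Y$ branched along a smooth member of $|-2K_Y|$, so it is a K3 surface. The singular fibres of $X\to B\cong\PP^1$ are two copies of each nodal fibre of $Y$. Let $E_i$ be the pull-back of $e_i$, and let $P$ be the section given by the inclusion $B\subset Y$. As $P$ maps isomorphically onto $B$, the projection formula gives $P.E_i=B.e_i$, which is $1$ for $i=0$ and $0$ otherwise.
\end{proof}

\subsection*{Proof of Theorem \ref{thm} (iii)}
Let $X$ be as in Lemma \ref{lem:surface}, with fibre $F$, and fix $d\geq 3$ and $h>2d^2$. For $N,a_1,\dots,a_4\in\ZZ$ and $\varepsilon\in\{0,1\}$, put
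\[
H=NF+(d-\varepsilon)E_0+\varepsilon P+\sum_{i=1}^4a_i\,(E_{2i-1}-E_{2i}).
\]
Sections have square $-2$, so
\[
H.F=d,\qquad \tfrac12H^2=d(N-d+3\varepsilon)-M,\quad\text{where } M=3\varepsilon+2\sum_{i=1}^4a_i^2.
\]
By the four square theorem, $M$ can be any integer $\geq 2$. Choose it with $M\equiv -h \pmod d$, and then choose $N$ such that $H^2=2h$.

All fibres are irreducible, so every vertical curve $C$ has $H.C=d$. Every horizontal curve has $H.C>d$, since otherwise \eqref{eq:one} would give $h\leq 2d^2$. By Criterion \ref{crit}, $H$ is very ample. Its curves of degree $d$ are precisely the fibres, and exactly $24$ of these are rational. \qed

\begin{thebibliography}{99}

\bibitem{Artin}
M.~Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem{degt}
A.~Degtyarev, \emph{Lines on smooth polarized K3-surfaces}, Discrete Comput. Geom. \textbf{62} (2019), 601--648.

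\bibitem{DR}
A.~Degtyarev, S.~Rams, \emph{Periodic sharpness of Miyaoka's bound for smooth rational curves}, arXiv:2512.06145.

\bibitem{HS}
K.~Hulek, M.~Sch\"utt, \emph{Enriques surfaces and Jacobian elliptic K3 surfaces}, Math. Z. \textbf{268} (2011), 1025--1056.

\bibitem{Huybrechts}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{Miyaoka}
Y.~Miyaoka, \emph{Counting lines and conics on a surface}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 919--923.

\bibitem{RS}
S.~Rams, M.~Sch\"utt, \emph{24 rational curves on K3 surfaces}, Commun. Contemp. Math. \textbf{25} (2023), no.~6, 2250008; arXiv:1907.04182.

\bibitem{RS-quasi}
S.~Rams, M.~Sch\"utt, \emph{Low degree rational curves on quasi-polarized K3 surfaces}, arXiv:2403.08064.

\bibitem{RS-conics}
S.~Rams, M.~Sch\"utt, \emph{Miyaoka's bound for conics on K3 surfaces and beyond}, arXiv:2504.00778.

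\bibitem{RuS}
A.~N.~Rudakov, I.~R.~Shafarevich, \emph{Supersingular K3 surfaces over fields of characteristic $2$}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 848--869.

\bibitem{RuS2}
A.~N.~Rudakov, I.~R.~Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. \textbf{22} (1983), 1476--1533.

\bibitem{S-D}
B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem{Salgado}
C.~Salgado, \emph{On the rank of the fibres of rational elliptic surfaces}, Algebra Number Theory \textbf{6} (2012); arXiv:1307.5912.

\bibitem{SS}
M.~Sch\"utt, T.~Shioda, \emph{Elliptic surfaces}, Adv. Stud. Pure Math. \textbf{60} (2010), 51--160.

\bibitem{Shimada}
I.~Shimada, \emph{Rational double points on supersingular K3 surfaces}, Math. Comp. \textbf{73} (2004), 1989--2017.

\end{thebibliography}

\end{document}
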